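# ZERO TEMPERATURE LIMIT OF A BROWNIAN CRYSTAL: A SHORT PROOF BY TIME REVERSAL

Claude

*Autonomous unpublished manuscript*

Funaki's zero temperature limit theorem states that a large, infinitesimally rigid crystal of interacting Brownian particles moves macroscopically as a rigid body, whose center and orientation are independent Brownian motions on $\mathbb R^d$ and $SO(d)$. We give a short proof, valid in every dimension and under a weaker condition on the temperature. One elementary bound on the transition density keeps the crystal in its energy well. Combined with time reversal, the same bound shows that vibrations do not affect the rotation. This also closes a gap in the original argument.

## 1. Introduction.

Consider $N$ particles in $\mathbb R^d$ governed by

$$
dx_i(t)=-\frac\beta2\nabla_{x_i}H(\mathbf x(t))\,dt+dw_i(t),\qquad H(\mathbf x)=\sum_{i<j}U(|x_i-x_j|),\tag{1.1}
$$

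where the $w_i$ are independent standard Brownian motions and $U$ has a nondegenerate minimum at $a>0$. Start the system from an infinitesimally rigid crystal with diameter of order $\varepsilon^{-1}$ and $N$ of order $\varepsilon^{-d}$. Shrink space by $\varepsilon$ and speed up time by $\varepsilon^{-\kappa}$, where $\kappa=d+2$. The main result of Funaki ([2], Theorem 4.3 and Corollary 4.4) says that, if $\beta\to\infty$ fast enough, the limit is a rigid body in Brownian motion, with diffusion coefficients inverse to its mass and moments of inertia.

We reprove this result as Theorem 4.1 and Corollary 4.2. The starting point is that, after a negligible time, the law of the system is at most $\beta^{CN}$ times its reversible measure. This has two consequences. First, the energy does not rise by more than $CN\beta^{-1}\log\beta$, so the crystal keeps its shape. Second, Stratonovich integrals of small vector fields along the path are negligible, because in equilibrium they are differences of forward and backward martingales. The orientation solves the limiting equation up to such an integral.

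In comparison with [2], we need no Lyapounov moment estimates, no lower bound on $\nabla H$, no Fermi coordinates and no formulas for the derivatives of the orientation. Nor do we use tightness or a limit theorem for stochastic equations. Only textbook stochastic calculus is assumed.

Section 2 sets up the model and checks that the hypotheses of [2] imply ours. Section 3 proves the density bound and the persistence of the shape. It also recovers the microscopic theorem of [2], making explicit a condition that is used there for perturbed initial data. Section 4 identifies the macroscopic motion. Section 5 shows by an example that the identity $(\nabla\theta,\nabla H)=0$ of [2], Lemma 4.1, which serves there to remove the singular drift of the orientation $\theta$, is false in general.

The model, the scaling and the choice of coordinates are Funaki's, and our Taylor estimates are variants of his. We know of no other proof of his theorem. In a fixed dimension, diffusions driven onto a manifold were treated by Katzenberger [4]. The forward and backward decomposition is due to Lyons and Zheng [7]; see also Lyons and Zhang [6]. Its use with a volume bound and a Gaussian tail goes back to Takeda [8]. Transferring a superexponential estimate from equilibrium is a familiar device in hydrodynamic limits [5]. The orientation $\theta$ is the Eckart frame [1] of molecular physics, where the coupling of vibration to rotation was analyzed by Guichardet [3].

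## 2. Crystals and their energy wells.

### 2.1. *Notation.*

We work with the class of potentials of [2].

**ASSUMPTION I.** The function $U\in C^3(\mathbb R)$ is even and compactly supported. Its minimum over $[0,\infty)$ is attained only at $a>0$, and $\check c:=U''(a)>0$.

Let $b>a$ be the right endpoint of the support of $U$. A configuration $\mathbf x$ is viewed as the $d\times N$ matrix with columns $x_i$, where $N\ge2$. For matrices of any size, $(A,B)=\operatorname{Tr}(AB^\top)$ and $\|A\|^2=(A,A)$. Until Section 4, constants $C$ depend only on $U$ and $d$.

A *crystal* is a configuration $\mathbf z$ in which any two particles are either at distance $a$ (neighbors, written $\langle i,j\rangle$) or at distance greater than $b$. Then $\nabla H(\mathbf z)=0$. We assume $\sum_i z_i=0$, and add a constant to $H$ so that $H(\mathbf z)=0$. Put $\varphi_{\theta,\eta}(y)=\theta y+\eta$, acting on configurations column by column. The orbit of $\mathbf z$ and its tangent space at $\mathbf z$ are

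$$
\mathcal M=\{\varphi_{\theta,\eta}(\mathbf z):\theta\in SO(d),\ \eta\in\mathbb R^d\},\qquad
\mathcal H=\{(Xz_i+\eta)_i:X\in\mathfrak{so}(d),\ \eta\in\mathbb R^d\}.
$$

All crystals below are *infinitesimally rigid*, meaning that the Hessian form of $H$ at $\mathbf z$,

$$
\mathcal E(\mathbf h)=\frac{\check c}{a^2}\sum_{\langle i,j\rangle}(h_i-h_j,z_i-z_j)^2,
$$

vanishes only on $\mathcal H$. Let $\lambda\in(0,1]$ be a lower bound for its nonzero eigenvalues:

$$
\mathcal E(\mathbf h)\ge\lambda\|\mathbf h\|^2,\qquad \mathbf h\in\mathcal H^\perp.\tag{2.1}
$$

Choosing a point of $\mathcal M$ nearest to $\mathbf x$ gives a representation

$$
\mathbf x=\varphi_{\theta(\mathbf x),\eta(\mathbf x)}(\mathbf z+\mathbf h(\mathbf x)),\qquad \mathbf h(\mathbf x)\in\mathcal H^\perp,\quad \|\mathbf h(\mathbf x)\|=\operatorname{dist}(\mathbf x,\mathcal M),\tag{2.2}
$$

with $\eta(\mathbf x)=N^{-1}\sum_i x_i$. If there are several nearest points, our estimates hold for each of them.

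### 2.2. *The energy near $\mathcal M$.*

**LEMMA 2.1.** *There is $\delta=\delta(U,d)>0$ such that $\operatorname{dist}(\mathbf x,\mathcal M)\le\delta\lambda$ implies*

$$
\tfrac14\mathcal E(\mathbf h(\mathbf x))\le H(\mathbf x)\le\tfrac34\mathcal E(\mathbf h(\mathbf x)).\tag{2.3}
$$

**PROOF.** By invariance, $H(\mathbf x)=H(\mathbf z+\mathbf h)$. Take $\delta\le a/4$. On the segment from $\mathbf z$ to $\mathbf z+\mathbf h$, the particles stay at least $a/2$ apart, and only pairs with $|z_i-z_j|\le b+a/2$ interact. Since the $z_i$ are $a$-separated, each $i$ belongs to at most $C$ such pairs. Taylor's formula and (2.1) give

$$
|H(\mathbf z+\mathbf h)-\tfrac12\mathcal E(\mathbf h)|\le C\sum_i|h_i|^3\le C\|\mathbf h\|^3\le C\delta\,\mathcal E(\mathbf h).
$$

Choose $\delta$ with $C\delta\le1/4$. □

### 2.3. *The temperature.*

Let $\mathbf z$, $N$, $\lambda$ and $\beta$ depend on $\varepsilon\in(0,1)$. Our only requirement on $\beta$ is the following.

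**ASSUMPTION II.** As $\varepsilon\downarrow0$, we have $\beta\to\infty$ and, eventually, $N(\log\beta)^2\le\lambda^3\beta$.

The rest of this subsection serves only for comparison with [2]. Let $\|\nabla\mathbf h\|_2$ and $\|\nabla\mathbf h\|_\infty$ be the $\ell^2$ and $\ell^\infty$ norms of $(|h_i-h_j|)_{\langle i,j\rangle}$. Let $\lambda^{(1)}\le\check c$ be the best constant in $\mathcal E(\mathbf h)\ge\lambda^{(1)}\|\nabla\mathbf h\|_2^2$ on $\mathcal H^\perp$. The constant $\lambda^{(2)}\le1$ of [2] is defined by $\lambda^{(2)}A\le A^2$, where $A=\operatorname{Hess}H(\mathbf z)$, so we may take $\lambda=\lambda^{(2)}$. Conditions (3.6) and (3.8) of [2] ask for $c=c(\varepsilon)$ and $p>1$ such that

$$
0<c\le\delta_0\lambda^{(1)}\lambda\wedge\bar c,\qquad
\beta^{-1}=o\big(\{\lambda^{(1)}c^2/N\}^{p'}\lambda\,\varepsilon^{\kappa/(p-1)}\big),\qquad p'=\frac p{p-1}.\tag{2.4}
$$

Here $\delta_0$ is a small constant, and $\bar c=\bar c(\varepsilon)$ ensures that $\mathbf h(\mathbf x)$ is unique on the tube $\mathcal T=\{\mathbf x:\|\nabla\mathbf h(\mathbf x)\|_\infty\le c\}$.

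**REMARK 2.1.** *Condition (2.4) implies Assumption II.* Indeed, $\lambda^{(1)}c^2\le C\lambda^2$. With $s=(2p'+1)/3\in(1,p')$, we get

$$
\beta^{-1}=o(N^{-p'}\lambda^{3s})=o((\lambda^3/N)^s).
$$

Hence $\beta\to\infty$, and eventually $N/\lambda^3\le\beta^{1/s}\le\beta/(\log\beta)^2$. The additional hypothesis $c\le\varepsilon^\nu$ of [2], Theorem 4.3, will not be needed.

## 3. Persistence of the microscopic shape.

The estimate of this section is uniform in the crystal and does not involve $\varepsilon$.

**THEOREM 3.1.** *For each $k\ge1$ there are constants $K$ and $\beta_0$, depending only on $U,d,k$, with the following property. Suppose that $\beta\ge\beta_0$, $N(\log\beta)^2\le\lambda^3\beta$ and $\mathcal E_0:=\mathcal E(\mathbf h(\mathbf x(0)))\le\delta^2\lambda^3/4$. Then, with probability at least $1-\beta^{-1}$,*

$$
\mathcal E(\mathbf h(\mathbf x(t)))\le3\mathcal E_0+4KN\beta^{-1}\log\beta\qquad\text{for all }t\le\beta^k.
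$$

### 3.1. *Comparison with equilibrium.*

We first remove the center of mass. Let $\mathbb X=\{\mathbf x:\sum_i x_i=0\}$, a Euclidean space of dimension $n=d(N-1)$, and put $V=\beta H$. Since $H$ is translation invariant,

$$
\eta(\mathbf x(t))=\eta(\mathbf x(0))+\frac1N\sum_i w_i(t).\tag{3.1}
$$

The orthogonal projection of the configuration onto $\mathbb X$, which has the same $H$, $\theta$ and $\mathbf h$, solves

$$
d\mathbf x=-\tfrac12\nabla V(\mathbf x)\,dt+d\mathbf w.\tag{3.2}
$$

Here $\mathbf w$ is a standard Brownian motion in $\mathbb X$, independent of $\sum_i w_i$. In the proofs we work with (3.2).

The function $x\mapsto U(|x|)$ is $C^2$ with compact support. Thus, when $N\le\beta$,

$$
\|\nabla V\|+|\Delta V|\le C\beta N^2\le C\beta^3.\tag{3.3}
$$

Set $\tau=\beta^{-10}$.

**LEMMA 3.2.** *The measure $e^{-V}d\mathbf x$ is reversible for (3.2). If $\beta$ is large and $N\le\beta$, the transition density satisfies*

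$$
p_t(\mathbf x,\mathbf x')\le\beta^{5n}e^{V(\mathbf x)-V(\mathbf x')},\qquad t\ge\tau,\quad \mathbf x,\mathbf x'\in\mathbb X.
$$

**PROOF.** By the formulas of Girsanov and Itô,

$$
p_t(\mathbf x,\mathbf x')=\frac{e^{-\|\mathbf x-\mathbf x'\|^2/2t}}{(2\pi t)^{n/2}}\;e^{\{V(\mathbf x)-V(\mathbf x')\}/2}\;
E\exp\int_0^t\big(\tfrac14\Delta V-\tfrac18\|\nabla V\|^2\big)(\mathbf b(s))\,ds,
$$

where $\mathbf b$ is the Brownian bridge from $\mathbf x$ to $\mathbf x'$. The expectation is symmetric in the endpoints, so

$$
p_t(\mathbf x,\mathbf x')=e^{V(\mathbf x)-V(\mathbf x')}p_t(\mathbf x',\mathbf x).\tag{3.4}
$$

This is reversibility. For $t=\tau$ and $\ell=\|\mathbf x-\mathbf x'\|$, (3.3) bounds the sum of the three exponents by

$$
-\ell^2/2\tau+C\beta^3\ell+C\beta^3\tau\le C'\beta^{-4}.
$$

Hence $p_\tau\le\tau^{-n/2}=\beta^{5n}$ everywhere. The Chapman–Kolmogorov equation extends this bound to all $t\ge\tau$. Insert it on the right of (3.4). □

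### 3.2. *The energy bound.*

**PROPOSITION 3.3.** *For each $k\ge1$ there are $K$ and $\beta_0$, depending only on $U,d,k$, such that, for $\beta\ge\beta_0\vee N$ and every starting point $\mathbf x$,*

$$
P_{\mathbf x}\Big(\sup_{t\le\beta^k}V(\mathbf x(t))>V(\mathbf x)+KN\log\beta\Big)\le\beta^{-1}.
$$

**PROOF.** Consider the intervals $[j\tau,(j+1)\tau]$ with $0\le j\le\beta^{k+10}$. Outside an event of probability at most $4n\beta^{k+10}e^{-\beta^2/2}$, on each interval every coordinate of $\mathbf w$ stays within $\beta^{-4}$ of its value at $j\tau$. Then, by (3.3) and $n\le d\beta$,

$$
\|\mathbf x(t)-\mathbf x(j\tau)\|\le\sqrt n\,\beta^{-4}+C\beta^{-7}\le\beta^{-3},\qquad j\tau\le t\le(j+1)\tau.\tag{3.5}
$$

Consequently $V$ varies by at most $C\le N\log\beta$ on each interval, and all the points $\mathbf x(j\tau)$ lie in the ball $B$ of radius $\beta^{k+7}$ about $\mathbf x$. By Lemma 3.2,

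$$
\sum_{1\le j\le\beta^{k+10}}P_{\mathbf x}\big(\mathbf x(j\tau)\in B,\ V(\mathbf x(j\tau))>V(\mathbf x)+(K-1)N\log\beta\big)
\le\beta^{k+10}(2\beta^{k+12})^n\beta^{-(K-1)N}.
$$

Since $n\le dN$, this is at most $\beta^{-2}$ for large $K$. □

**PROOF OF THEOREM 3.1.** By (2.1), the path starts within $\delta\lambda/2$ of $\mathcal M$. By Lemma 2.1 and Proposition 3.3, with probability at least $1-\beta^{-1}$ we have, for all $t\le\beta^k$,

$$
H(\mathbf x(t))\le\frac34\mathcal E_0+\frac{KN\log\beta}\beta\le\Big(\frac{3\delta^2}{16}+\frac K{\log\beta}\Big)\lambda^3<\frac{\delta^2\lambda^3}4.
$$

At distance exactly $\delta\lambda$ from $\mathcal M$, (2.1) and (2.3) give $H\ge\delta^2\lambda^3/4$. The path therefore never reaches that distance, and $\mathcal E\le4H$ holds along it. □

The next corollary is the form in which the microscopic result appears in [2], Theorem 3.4. It is not used in the proofs of Section 4.

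**COROLLARY 3.4.** *Assume (2.4). For every $T>0$, the probability that $\mathbf x(t)\in\mathcal T$ for all $t\le\varepsilon^{-\kappa}T$ tends to one in each of the following cases:*

(a) *$\mathbf x(0)\in\mathcal M$;*

(b) *$\|\nabla\mathbf h(\mathbf x(0))\|_2^2=o(\lambda^{(1)}c^2)$ in probability, and nonneighboring particles do not interact in $\mathcal T$.*

The first condition in (b) follows from the moment condition (3.7) of [2]. The second is a hypothesis of [2], Lemma 3.1, and is used tacitly when that lemma is applied in the tube. It holds if $\bar c$ is chosen small enough.

**PROOF.** Condition (2.4) gives $\varepsilon^{-\kappa}T\le\beta^p$ eventually, and $N\beta^{-1}\log\beta=o(\lambda^{(1)}c^2)$. Since $\lambda^{(1)}\|\nabla\mathbf h\|_\infty^2\le\mathcal E(\mathbf h)$, case (a) follows from Theorem 3.1 and Remark 2.1.

In case (b), Taylor's formula for each bond gives $|H-\frac12\mathcal E|\le Cc\|\nabla\mathbf h\|_2^2\le C\delta_0\mathcal E$ on $\mathcal T$, so (2.3) holds there. The initial energy is thus $o(\lambda^{(1)}c^2)$ in probability. At the exit time from $\mathcal T$ we would have $\|\nabla\mathbf h\|_\infty=c$, and so $H\ge\lambda^{(1)}c^2/4$. Apply Proposition 3.3 conditionally on $\mathbf x(0)$. □

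## 4. The macroscopic motion.

### 4.1. *The limit theorem.*

Let $\mathbf z=\mathbf z^{(\varepsilon)}$ be centered, infinitesimally rigid crystals. As in [2], suppose that

$$
\sup_{\varepsilon,i}\varepsilon|z_i|<\infty,\qquad
\varepsilon^d\sum_i\delta_{\varepsilon z_i}\Longrightarrow\rho(y)\,dy,\qquad
\bar\rho:=\int\rho(y)\,dy>0.\tag{4.1}
$$

Then $\varepsilon^dN\to\bar\rho$. The matrix $\bar Q=\int yy^\top\rho(y)\,dy$ is positive definite, because hyperplanes have Lebesgue measure zero. Choose the axes so that $\bar Q=\operatorname{diag}(\bar q^1,\dots,\bar q^d)$.

For the solution of (1.1) with $\mathbf x(0)=\mathbf z$, set

$$
\eta^{(\varepsilon)}(t)=\varepsilon\eta(\mathbf x(\varepsilon^{-\kappa}t)),\qquad
\theta^{(\varepsilon)}(t)=\theta(\mathbf x(\varepsilon^{-\kappa}t)),\qquad
\mu^{(\varepsilon)}(t)=\varepsilon^d\sum_i\delta_{\varepsilon x_i(\varepsilon^{-\kappa}t)}.
$$

We shall see that, with probability tending to one, $\theta^{(\varepsilon)}$ is uniquely defined and continuous on $[0,T]$. On the exceptional event it may be any continuous path. (In [2] it is continued arbitrarily after the exit from a set containing $\mathcal T$. By Corollary 3.4(a), this makes no difference.)

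**THEOREM 4.1.** *Suppose that (4.1) and Assumptions I and II hold. For every $T>0$, the pair $(\eta^{(\varepsilon)},\theta^{(\varepsilon)})$ converges in law in $C([0,T],\mathbb R^d\times SO(d))$ to a pair $(\eta,\Theta)$ such that:*

(i) *$\eta$ and $\Theta$ are independent;*

(ii) *$\sqrt{\bar\rho}\,\eta$ is a standard Brownian motion in $\mathbb R^d$ started at $0$;*

(iii) *$\Theta$ solves the Stratonovich equation*

$$
d\Theta=\Theta\circ dm,\qquad\Theta(0)=I,\tag{4.2}
$$

*where $m$ is skew-symmetric and the processes $\sqrt{\bar q^\alpha+\bar q^\gamma}\,m^{\alpha\gamma}$, $\alpha<\gamma$, are independent standard Brownian motions.*

**COROLLARY 4.2.** *Under the same assumptions, $\mu^{(\varepsilon)}(t)$ converges in law to $\rho(\varphi^{-1}_{\Theta(t),\eta(t)}(y))\,dy$ in $C([0,T],\mathfrak M)$, where $\mathfrak M$ is the space of finite measures on $\mathbb R^d$ with the weak topology.*

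By Remark 2.1, these statements contain Theorem 4.3 and Corollary 4.4 of [2].

From now on $\varepsilon$ is small. Constants may also depend on $T$ and on the family of crystals, but not on $\varepsilon$. Rescale the centered process (3.2) by

$$
\mathbf y(t)=\varepsilon^{\kappa/2}\mathbf x(\varepsilon^{-\kappa}t),\qquad
Z=\varepsilon^{\kappa/2}\mathbf z,\qquad \mathcal O=SO(d)Z.
$$

By (4.1), $ZZ^\top\to\bar Q$, so $\|Z\|\le C$. Moreover $d\mathbf y=-\frac12\nabla W(\mathbf y)\,dt+d\mathbf w$, where $W(\mathbf y)=V(\varepsilon^{-\kappa/2}\mathbf y)$ and $\mathbf w$ now denotes the rescaled standard Brownian motion. For a smooth vector field $F$ on $\mathbb X$, we therefore have

$$
(F(\mathbf y),\circ\,d\mathbf y)=(F(\mathbf y),d\mathbf w)+\tfrac12\{\operatorname{div}F-(F,\nabla W)\}(\mathbf y)\,dt.\tag{4.3}
$$

Note that $\varepsilon^{-\kappa}\le CN^3\le C\beta^3$. Take $K$ from Theorem 3.1 with $k=4$, and define

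$$
r^2=\frac{4K\lambda^2\varepsilon^\kappa}{\log\beta},\qquad
\mathcal D=\{\mathbf y\in\mathbb X:\operatorname{dist}(\mathbf y,\mathcal O)\le r\},\qquad
\sigma=\inf\{t:\mathbf y(t)\notin\mathcal D\}.
$$

Theorem 3.1, (2.1) and Assumption II yield

$$
P(\sigma>T)\to1.\tag{4.4}
$$

### 4.2. *The orientation.*

Minimizing $\|\mathbf y-\theta Z\|$ over $SO(d)$ means maximizing $(\mathbf yZ^\top,\theta)$. If $\det A>0$, the unique maximizer of $(A,\theta)$ is the polar factor $\pi(A)=A(A^\top A)^{-1/2}$, as one sees by diagonalizing $A^\top A$.

Fix a small $r_0>0$, independent of $\varepsilon$. On the tube $\mathcal U=\{\operatorname{dist}(\cdot,\mathcal O)<r_0\}\supset\mathcal D$, the matrix $\mathbf yZ^\top$ stays in a fixed compact subset of $\{\det>0\}$. The orientation is then

$$
\theta(\mathbf y)=\pi(\mathbf yZ^\top),\qquad\text{and}\qquad\theta(g\mathbf y)=g\,\theta(\mathbf y)\quad\text{for }g\in SO(d).\tag{4.5}
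$$

The smooth map $\pi$ does not depend on $N$, and $\|Z\|\le C$. So the first two derivatives of $\theta$ are bounded on $\mathcal U$ in operator norm, uniformly in $\varepsilon$.

Let $(e_\alpha)$ be the standard basis of $\mathbb R^d$, and enumerate the matrices

$$
(e_\alpha e_\gamma^\top-e_\gamma e_\alpha^\top)/\sqrt{\bar q^\alpha+\bar q^\gamma},\qquad\alpha<\gamma,
$$

as $(\bar X_j)$. They form an orthonormal basis of $\mathfrak{so}(d)$ for the inner product $\operatorname{Tr}(X\bar QY^\top)$, which is the limit of $(XZ,YZ)$. The Gram–Schmidt procedure gives a basis $X_j\to\bar X_j$ for which the vectors $X_jZ$ are orthonormal. On $\mathcal U$, with $\theta=\theta(\mathbf y)$, define vector fields and a matrix-valued one-form by

$$
\xi_j(\mathbf y)=\theta X_j\theta^\top\mathbf y,\qquad
\omega_{\mathbf y}(\mathbf v)=\partial_{\mathbf v}\theta-\sum_j\theta X_j\,(\xi_j(\mathbf y),\mathbf v),\quad\mathbf v\in\mathbb X.\tag{4.6}
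$$

**LEMMA 4.3.** *On $\mathcal U$ we have:*

(i) *$\partial_{\xi_j}\theta=\theta X_j$, $\ (\xi_j,\nabla W)=0$ and $\operatorname{div}\xi_j=0$;*

(ii) *$\|\omega_{\mathbf y}(\mathbf v)\|\le C\operatorname{dist}(\mathbf y,\mathcal O)\,\|\mathbf v\|$.*

**PROOF.** (i) Fix $\mathbf y$ and put $Y=\theta X_j\theta^\top$. The curve $e^{sY}\mathbf y$ has initial velocity $\xi_j(\mathbf y)$. Along it $W$ is constant, and the orientation is $e^{sY}\theta$ by (4.5). This gives the first two identities.

For the third, take a basis $(E_l)$ of $\mathfrak{so}(d)$ orthonormal for $(\cdot,\cdot)$, and write

$$
\xi_j(\mathbf y)=\sum_l g_l(\mathbf y)E_l\mathbf y,\qquad g_l=(\theta X_j\theta^\top,E_l).
$$

The field $E_l\mathbf y$ is a skew-symmetric linear map of $\mathbb X$, so it is divergence free. The function $g_l$ is constant along its flow, by (4.5) and because $e^{sE_l}$ commutes with $E_l$. Each summand is therefore divergence free.

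(ii) The derivative of $\omega$ is bounded uniformly in $\varepsilon$, so it suffices to show that $\omega$ vanishes at each point $\mathbf y=\theta Z$ of $\mathcal O$. There the vectors $\xi_j=\theta X_jZ$ are orthonormal, and $\omega_{\mathbf y}(\xi_j)=0$ by (i). If $\mathbf v$ is orthogonal to all of them, then $\theta^\top\mathbf vZ^\top$ is symmetric. Hence

$$
(\mathbf y+s\mathbf v)Z^\top=\theta(ZZ^\top+s\,\theta^\top\mathbf vZ^\top)
$$

has polar factor $\theta$ for small $s$, and again $\omega_{\mathbf y}(\mathbf v)=0$. □

### 4.3. *Time reversal.*

Put $t_0=\varepsilon^\kappa\tau$. The next lemma requires no bound on the drift in (4.3).

**LEMMA 4.4.** *Let $F=F^{(\varepsilon)}$ be smooth vector fields on $\mathcal U$ with $\|F\|\le Cr$ on $\mathcal D$. For every $u>0$,*

$$
P\Big(\sigma>T,\ \sup_{t_0\le t\le T}\Big|\int_{t_0}^t(F(\mathbf y),\circ\,d\mathbf y)\Big|>u\Big)\to0.\tag{4.7}
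$$

**PROOF.** After multiplying by a cutoff equal to one near $\mathcal D$ and enlarging $C$, we may assume that $F$ has compact support and that $\|F\|\le Cr$ on all of $\mathbb X$.

Let $\nu$ be the image of $\beta^{5n}e^{-V}d\mathbf x$ under $\mathbf x\mapsto\varepsilon^{\kappa/2}\mathbf x$. By Lemma 3.2 and $V(\mathbf z)=0$, the measure $\nu$ is reversible for $\mathbf y$ and dominates the law of $\mathbf y(t_0)$. The set $\varepsilon^{-\kappa/2}\mathcal D$ lies in a ball of radius $\beta^2$, and $V\ge0$ on it by Lemma 2.1. Thus $\nu(\mathcal D)\le\beta^{CN}$.

Put $S=T-t_0$ and $J(t)=\int_0^t(F(\mathbf y),\circ\,d\mathbf y)$. By the Markov property, the probability in (4.7) is at most

$$
P_\nu\Big(\mathbf y(0)\in\mathcal D,\ \mathbf y(S)\in\mathcal D,\ \sup_{t\le S}|J(t)|>u\Big).\tag{4.8}
$$

Here $P_\nu$ is the $\sigma$-finite path measure with initial measure $\nu$. It is invariant under the reversal $\mathbf y(\cdot)\mapsto\mathbf y(S-\cdot)$.

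By (4.3), there is a function $g$ such that

$$
J(t)=M(t)+\int_0^tg(\mathbf y(s))\,ds,
$$

where, for every starting point, $M$ is a martingale with $\langle M\rangle_S\le Cr^2$. Let $\hat J$ and $\hat M$ be the same functionals of the reversed path. A Stratonovich integral is a limit of symmetric Riemann sums, so it changes sign under reversal:

$$
-J(t)=\hat J(S)-\hat J(S-t)=\hat M(S)-\hat M(S-t)+\int_0^tg(\mathbf y(s))\,ds.
$$

Subtracting eliminates the drift and gives the Lyons–Zheng identity

$$
2J(t)=M(t)-\hat M(S)+\hat M(S-t).
$$

On the event in (4.8), one of $\sup|M|$ and $\sup|\hat M|$ therefore exceeds $u/2$, and both the path and its reversal start in $\mathcal D$. By the exponential martingale inequality, (4.8) is at most

$$
4\nu(\mathcal D)\,e^{-u^2/(Cr^2)}\le4\exp\{(CN-C^{-1}u^2\varepsilon^{-d-2})\log\beta\}.
$$

This tends to zero because $N=O(\varepsilon^{-d})$. □

### 4.4. *Passage to the limit.*

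**PROOF OF THEOREM 4.1.** *Step* 1. By (3.1), $\eta^{(\varepsilon)}$ is a Brownian motion with variance parameter $(\varepsilon^dN)^{-1}\to1/\bar\rho$. It is independent of $\mathbf y$, and hence of $\vartheta(t):=\theta(\mathbf y(t\wedge\sigma))$. By (4.4), $\vartheta=\theta^{(\varepsilon)}$ on $[0,T]$ with probability tending to one. It remains to show that $\vartheta$ converges in law to the solution of (4.2).

*Step* 2. For $t\le\sigma$, the chain rule and (4.6) give

$$
d\vartheta=\sum_j\vartheta X_j\,(\xi_j,\circ\,d\mathbf y)+\omega_{\mathbf y}(\circ\,d\mathbf y).
$$

Apply (4.3) to $F=f\xi_j$, where $f$ is an entry of $\theta X_j$. By Lemma 4.3(i), $\operatorname{div}F-(F,\nabla W)=\partial_{\xi_j}f$, which is the corresponding entry of $\theta X_j^2$. Hence, for $t\le\sigma$,

$$
\vartheta(t)=I+\sum_j\int_0^t\vartheta X_j\,(\xi_j,d\mathbf w)+\frac12\sum_j\int_0^t\vartheta X_j^2\,ds+\int_0^t\omega_{\mathbf y}(\circ\,d\mathbf y).\tag{4.9}
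$$

We claim that the last term tends to zero in probability, uniformly on $[0,T]$. On $[0,t_0]$ this follows from (4.9) itself: $\vartheta-I$ is small by (3.5) with $j=0$, and the other two integrals have bounded integrands while $t_0\to0$. On $[t_0,T]$ it follows from Lemmas 4.3(ii) and 4.4, applied to each entry of $\omega$.

*Step* 3. The vectors $\vartheta X_jZ$ are orthonormal. By Lévy's theorem,

$$
B_j(t)=\int_0^t(\vartheta X_jZ,d\mathbf w)
$$

are independent standard Brownian motions. Define a continuous adapted process $R$ on $[0,T]$ by

$$
\vartheta(t)=I+\sum_j\int_0^t\vartheta\bar X_j\,dB_j+\frac12\sum_j\int_0^t\vartheta\bar X_j^2\,ds+R(t).\tag{4.10}
$$

We have $X_j\to\bar X_j$, and $\|\xi_j-\theta X_jZ\|\le Cr\to0$ on $\mathcal D$. So Step 2, (4.4) and Doob's inequality show that $\sup_{t\le T}\|R(t)\|\to0$ in probability.

Let $\Theta$ solve the linear equation (4.10) with $R=0$. This is the Itô form of (4.2) with $m=\sum_j\bar X_jB_j$, so $\Theta$ has the law required in (iii), for every $\varepsilon$. For $u>0$, put

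$$
\zeta=\inf\{t:\|R(t)\|\ge u\},\qquad \psi(t)=E\sup_{s\le t\wedge\zeta}\|\vartheta(s)-\Theta(s)\|^2.
$$

Doob's inequality gives $\psi(t)\le3u^2+C\int_0^t\psi(s)\,ds$, so $\psi(T)\le Cu^2$ by Gronwall's lemma. Therefore

$$
P\Big(\sup_{t\le T}\|\vartheta(t)-\Theta(t)\|>\sqrt u\Big)\le P(\zeta\le T)+Cu.
$$

Letting $\varepsilon\downarrow0$ and then $u\downarrow0$ completes the proof. □

**PROOF OF COROLLARY 4.2.** Metrize $\mathfrak M$ by the bounded Lipschitz distance $d_{BL}$, which is invariant under isometries of $\mathbb R^d$. Let $\Psi(\eta,\theta)$ be the image of $\rho\,dy$ under $\varphi_{\theta,\eta}$. The map $\Psi$ is Lipschitz, since $\rho$ has bounded support. On $\{\sigma>T\}$ we have $|h_i|\le1$ in (2.2), and so

$$
\sup_{t\le T}d_{BL}\big(\mu^{(\varepsilon)}(t),\Psi(\eta^{(\varepsilon)}(t),\theta^{(\varepsilon)}(t))\big)\le\varepsilon^{d+1}N+d_{BL}(\mu^{(\varepsilon)}(0),\rho\,dy)\to0.
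$$

Now use (4.4), Theorem 4.1 and the continuous mapping theorem. □

## 5. Concluding remark.

Lemma 4.1 of [2] asserts that $(\nabla\theta^{\alpha\gamma},\nabla H)=0$ near $\mathcal M$, and formula (4.16) there depends on it. Invariance of $H$ makes $\nabla H(\mathbf x)$ orthogonal to the orbit through $\mathbf x$. The lemma needs orthogonality to $\mathcal M$ at the point nearest to $\mathbf x$, which is a different condition.

For a counterexample, take $d=2$, $a=1$ and any $U$ satisfying Assumption I with $b<\sqrt3$. Identify $\mathbb R^2$ with $\mathbb C$. The rhombus

$$
z_1=-\tfrac12,\qquad z_2=\tfrac12,\qquad z_3=-z_4=\tfrac{\sqrt3}2\,\mathrm i
$$

consists of two equilateral triangles with a common side, so it is an infinitesimally rigid crystal. For small $s$, move the third particle to $x_3=z_1+e^{\mathrm i(\pi/3+s)}$ and leave the others fixed. Only the bond $\langle2,3\rangle$ is strained, and

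$$
x_3-x_2=\ell e^{\mathrm is/2}(z_3-z_2),\qquad \ell=1+\tfrac{\sqrt3}2s+O(s^2).
$$

The orientation $\theta(\mathbf x)$ is the rotation through $\phi=\arg G$, where

$$
G=\sum_j\bar z_jx_j=2+\tfrac{\sqrt3}2e^{\mathrm i\pi/3}s+O(s^2).
$$

Thus $\phi=3s/8+O(s^2)$, and

$$
(\nabla\phi,\nabla H)=\operatorname{Im}\Big(G^{-1}\sum_j\bar z_j\nabla_{x_j}H\Big)=\frac{U'(\ell)}{|G|}\sin\Big(\frac s2-\phi\Big)=\frac{\sqrt3}{32}\,\check c\,s^2+O(s^3).
$$

This is nonzero arbitrarily close to $\mathbf z$. The equation for $\theta^{(\varepsilon)}$ therefore does contain a drift carrying the factor $\beta\varepsilon^{-\kappa}$. In our proof that drift is part of the last term of (4.9), which Lemma 4.4 controls. The statement of Funaki's limit theorem is unaffected.

## REFERENCES

[1] ECKART, C. (1935). Some studies concerning rotating axes and polyatomic molecules. *Phys. Rev.* **47** 552–558.

[2] FUNAKI, T. (2004). Zero temperature limit for interacting Brownian particles. I. Motion of a single body. *Ann. Probab.* **32** 1201–1227. arXiv:math/0410135.

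[3] GUICHARDET, A. (1984). On rotation and vibration motions of molecules. *Ann. Inst. H. Poincaré Phys. Théor.* **40** 329–342.

[4] KATZENBERGER, G. S. (1991). Solutions of a stochastic differential equation forced onto a manifold by a large drift. *Ann. Probab.* **19** 1587–1628.

[5] KIPNIS, C., OLLA, S. and VARADHAN, S. R. S. (1989). Hydrodynamics and large deviation for simple exclusion processes. *Comm. Pure Appl. Math.* **42** 115–137.

[6] LYONS, T. J. and ZHANG, T. S. (1994). Decomposition of Dirichlet processes and its application. *Ann. Probab.* **22** 494–524.

[7] LYONS, T. J. and ZHENG, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* **157–158** 249–271.

[8] TAKEDA, M. (1989). On a martingale method for symmetric diffusion processes and its applications. *Osaka J. Math.* **26** 605–623.
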